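\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Toron}{\mathbb{T}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dom}{\operatorname{Dom}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The higher order extension problem]{A direct proof for the higher order extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roncal and Stinga that recovers every noninteger power $L^\gamma$, $\gamma>0$, of a nonnegative self-adjoint operator from an extension problem. One formula gives all the derivatives of the extension. Its first order case yields the equation, and its case of order $[\gamma]+1$ yields the boundary limit. No induction on $[\gamma]$, integration by parts or Bessel function is needed, and the case $0<\gamma<1$ is not assumed. The limit is obtained in norm, with the correct constant. Finally, we deduce a pointwise version on the torus.
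\end{abstract}

\maketitle

\section{Introduction and statement of results}

Extension problems allow one to study fractional operators by local methods. They have become a basic tool for nonlinear problems such as the obstacle problem \cite{CSS} and the quasi-geostrophic equation \cite{CV}. The model result is due to L. Caffarelli and L. Silvestre \cite{CS}: for $0<\gamma<1$, the function $(-\Delta_{\Real^n})^\gamma f$ is a multiple of the weighted normal derivative of a solution to a degenerate elliptic equation in the upper half space with boundary value $f$. P. R. Stinga and J. L. Torrea \cite{ST} replaced the Laplacian by a nonnegative self-adjoint operator $L$. Their solution is given by the Poisson integral
\begin{equation}\label{Poisson}
P^\gamma_\tau f:=\frac{\tau^{2\gamma}}{4^\gamma\Gamma(\gamma)}\int_0^\infty e^{-tL}f\,e^{-\frac{\tau^2}{4t}}\,\frac{dt}{t^{1+\gamma}},\quad \tau>0,
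\end{equation}
which makes sense for every $\gamma>0$.

In their study of the fractional Laplacian on the torus, L. Roncal and P. R. Stinga \cite[Theorem~1.1]{RS} removed the restriction $\gamma<1$. Our purpose is to give a simpler proof of their theorem. We write $[\gamma]$ for the integer part of $\gamma$.

\begin{thm}[Higher order extension problem]\label{thm:extension}
Suppose that $L$ is nonnegative and self-adjoint on $L^2(\Omega)$, that $\gamma\in(0,\infty)\setminus\N$ and that $f\in\Dom(L^\gamma)$. Then $u(\cdot,\tau)=P^\gamma_\tau f$ belongs to $C^\infty((0,\infty);\Dom(L))\cap C([0,\infty);L^2(\Omega))$ and solves
\begin{equation}\label{extension}
\begin{cases}
-L_xu+\frac{1-2\gamma}{\tau}\,u_\tau+u_{\tau\tau}=0,&\hbox{in}~\Omega\times(0,\infty),\\
u(x,0)=f(x),&\hbox{on}~\Omega.
\end{cases}
\end{equation}
Moreover, in the norm of $L^2(\Omega)$,
\begin{equation}\label{limit}
N_\gamma u:=\tau^{1-2(\gamma-[\gamma])}\partial_\tau\big((\tau^{-1}\partial_\tau)^{[\gamma]}u\big)\longrightarrow\mu_\gamma L^\gamma f,\quad\hbox{as}~\tau\to0^+,
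\end{equation}
where
\begin{equation}\label{constant}
\mu_\gamma=\frac{(-2)^{[\gamma]+1}\,\Gamma([\gamma]+1-\gamma)}{4^\gamma\,\Gamma(\gamma)}.
\end{equation}
\end{thm}

The value of $\mu_\gamma$ printed in the arXiv version of \cite{RS} needs a correction, see Remark \ref{rem:constant}. The value \eqref{constant} agrees with \cite{BS,ST}.

Let us recall how the result has been reached before. The argument in \cite{RS} is an induction on $[\gamma]$, with an integration by parts at each step. Its base case is the theorem of \cite{ST}. There the solution is first built from $L^\gamma f$ as a weak limit of truncated integrals, the equation is checked by parts, and \eqref{Poisson} is derived at the end. R. Musina and A. I. Nazarov \cite{MN} work with the related polyharmonic extension of \cite{CM,Yang}. They use the recurrences, the symmetry and the asymptotics of the Bessel functions $K_\nu$, and they also descend to the case $0<\gamma<1$. A. Biswas and P. R. Stinga \cite{BS}, building on \cite{GMS}, prove \eqref{limit} for boundedly invertible generators of bounded semigroups on Banach spaces. To do so they subtract a Taylor polynomial from the kernel in a subordination formula for $u$. The papers \cite{BS,MN} also contain uniqueness theorems and energy identities, which we do not address.

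Our proof treats all $\gamma$ at once. We change variables in \eqref{Poisson} so that $r=\tau^2/4$ appears only inside the semigroup, differentiate $k$ times in $r$, and \textit{undo} the change of variables. Apart from a power of $r$, the only effect is to insert the factor $(-tL)^k$ in the integral, see \eqref{key}. For $k=1$, one more derivative cancels the factor $-t$, and this is the equation. For $k=[\gamma]+1$, the factor $t^k$ removes the singularity at $t=0$, and a rescaling gives
\begin{equation}\label{conjugate}
N_\gamma u(\cdot,\tau)=\mu_\gamma P_\tau^{[\gamma]+1-\gamma}(L^\gamma f),\quad\tau>0.
\end{equation}
Thus the Neumann condition \eqref{limit} is just the Dirichlet condition for another Poisson integral. Every integral converges absolutely, and we use only the spectral theorem, Fubini's theorem and dominated convergence.

The two changes of variables we use already appear in \cite{ST}, as does formula \eqref{average} below. Passing from $\gamma$ to $1-\gamma$ is the idea behind the conjugate equation of \cite{CS}. For $0<\gamma<1$, the scalar form of \eqref{conjugate} is deduced from identities for $K_\nu$ by J. Meichsner and C. Seifert \cite[Section~3]{MS} and in \cite[Section~3]{MN}. Iterating the recurrence in the latter paper would give it for all noninteger $\gamma$. So we claim novelty only for the route, in which the equation and the limit are both read off from \eqref{key}.

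Since \eqref{conjugate} holds for each $\tau$, it gives pointwise information when the heat kernel is known. We illustrate this in the setting of \cite{RS}, identifying functions on $\Toron$ with periodic functions on $\Real^n$.

\begin{thm}[Pointwise limit on the torus]\label{thm:torus}
In Theorem \ref{thm:extension} take $L=-\Delta$ on $\Toron$, and set $h=(-\Delta)^\gamma f$ and $a=[\gamma]+1-\gamma$. Then $u\in C^\infty(\Toron\times(0,\infty))$ and
\begin{equation}\label{pointwise}
N_\gamma u(x,\tau)=\mu_\gamma\frac{\Gamma(\frac n2+a)}{\pi^{n/2}\Gamma(a)}\int_{\Real^n}\frac{\tau^{2a}}{(|y|^2+\tau^2)^{\frac n2+a}}\,h(x-y)\,dy.
\end{equation}
Consequently, \eqref{limit} holds at every point where $h$ is continuous. If $h=0$ in an open set $\mathcal{O}$, then $N_\gamma u=O(\tau^{2a})$ uniformly on compact subsets of $\mathcal{O}$.
\end{thm}

Section \ref{sec:extension} contains the whole proof of Theorem \ref{thm:extension}, and Section \ref{sec:torus} that of Theorem \ref{thm:torus}. We do not revisit the Harnack inequalities, H\"older estimates and integro-differential formulas of \cite{RS}. By $C$ we mean a positive constant, not necessarily the same each time.

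\section{The general extension problem}\label{sec:extension}

Let $E$ be the spectral resolution of $L$, see \cite[Chapter~13]{Rudin}, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. For a Borel function $\phi$ on $[0,\infty)$,
$$\langle\phi(L)f,g\rangle=\int_{[0,\infty)}\phi\,dE_{f,g},\qquad\|\phi(L)f\|^2=\int_{[0,\infty)}|\phi|^2\,dE_{f,f},$$
and $\Dom(\phi(L))$ consists of those $f$ for which the last integral is finite. The operator $L$ may have a kernel. We give $\Dom(L^j)$ its graph norm.

We need the following standard consequences of the spectral theorem. For $f\in L^2(\Omega)$, the curve $t\mapsto e^{-tL}f$ is continuous from $[0,\infty)$ to $L^2(\Omega)$. It is smooth from $(0,\infty)$ to each $\Dom(L^j)$, with $\partial_t^ke^{-tL}f=(-L)^ke^{-tL}f$. Since $z^je^{-z}$ is bounded for $z\geq0$,
\begin{equation}\label{bound}
\|L^je^{-tL}f\|\leq C_j\,t^{-j}\|f\|,\quad t>0,~j=0,1,2,\ldots.
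\end{equation}
Vector-valued integrals are taken in the sense of Bochner.

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Put $r=\tau^2/4$. For any $a>0$ and $g\in L^2(\Omega)$, the substitution $t=r/s$ in \eqref{Poisson} gives
\begin{equation}\label{average}
\Gamma(a)P^a_\tau g=\int_0^\infty e^{-\frac rsL}g\;e^{-s}s^{a}\,\frac{ds}{s}.
\end{equation}
By dominated convergence,
\begin{equation}\label{Dirichlet}
P^a_\tau g\to g\quad\hbox{in}~L^2(\Omega),\quad\hbox{as}~\tau\to0^+.
\end{equation}
In particular, $u$ is continuous at $\tau=0$, with value $f$.

Let $U(r)=\Gamma(\gamma)u(\cdot,\tau)$, which is \eqref{average} with $a=\gamma$ and $g=f$. By \eqref{bound}, for all integers $j,k\geq0$,
$$\|L^j\partial_r^ke^{-\frac rsL}f\|=s^{-k}\|L^{j+k}e^{-\frac rsL}f\|\leq Cs^jr^{-j-k}\|f\|.$$
This is integrable against $e^{-s}s^{\gamma-1}\,ds$, locally uniformly in $r>0$. Hence $U$ and $u$ are smooth on $(0,\infty)$ with values in every $\Dom(L^j)$, and both $L$ and $\partial_r^k$ can be taken inside the integral. We differentiate $k$ times and then return to the variable $t=r/s$:
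\begin{equation}\label{key}
\begin{aligned}
r^{k-\gamma}U^{(k)}(r)&=\int_0^\infty\Big(-\frac rsL\Big)^ke^{-\frac rsL}f\;e^{-s}\Big(\frac sr\Big)^{\gamma}\,\frac{ds}{s}\\
&=\int_0^\infty(-tL)^ke^{-tL}f\;e^{-r/t}\,\frac{dt}{t^{1+\gamma}},\qquad k=0,1,2,\ldots.
\end{aligned}
\end{equation}

To get the equation, take $k=1$ and differentiate the last integral in $r$. This multiplies the integrand by $-1/t$. It is allowed because, for $r\geq r_0>0$, the new integrand has norm at most $C\|f\|e^{-r_0/t}t^{-2-\gamma}$. Comparing with the case $k=0$,
$$\big(r^{1-\gamma}U'(r)\big)'=\int_0^\infty Le^{-tL}f\;e^{-r/t}\,\frac{dt}{t^{1+\gamma}}=r^{-\gamma}LU(r).$$
That is, $rU''+(1-\gamma)U'=LU$. Since $\tau^{-1}\partial_\tau=\frac12\partial_r$ and $\partial_\tau^2=r\partial_r^2+\frac12\partial_r$, this is the equation in \eqref{extension}.

To get the limit, take $k=[\gamma]+1$, so that $k-\gamma>0$ and
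$$N_\gamma u=\tau^{2(k-\gamma)}(\tau^{-1}\partial_\tau)^ku=\frac{2^k}{4^\gamma\Gamma(\gamma)}\,r^{k-\gamma}U^{(k)}(r).$$
For every $\lambda\geq0$ we have
\begin{equation}\label{scalar}
\int_0^\infty(t\lambda)^ke^{-t\lambda}e^{-r/t}\,\frac{dt}{t^{1+\gamma}}=\lambda^\gamma\int_0^\infty e^{-\frac rs\lambda}e^{-s}s^{k-\gamma}\,\frac{ds}{s}.
\end{equation}
Indeed, for $\lambda>0$ this is the substitution $s=t\lambda$, and for $\lambda=0$ both sides vanish. Integrate \eqref{scalar} against $dE_{f,g}(\lambda)$, with $g\in L^2(\Omega)$ arbitrary. Fubini's theorem applies on both sides, because the integrands are nonnegative and the left hand side is bounded in $\lambda$. As $f\in\Dom(L^\gamma)$, we obtain from \eqref{key} and \eqref{average} that
$$r^{k-\gamma}U^{(k)}(r)=(-1)^k\int_0^\infty e^{-\frac rsL}(L^\gamma f)\,e^{-s}s^{k-\gamma}\,\frac{ds}{s}=(-1)^k\Gamma(k-\gamma)P_\tau^{k-\gamma}(L^\gamma f).$$
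This is \eqref{conjugate}, with the constant \eqref{constant}. Now \eqref{limit} follows from \eqref{Dirichlet}.
\end{proof}

\begin{rem}\label{rem:constant}
With $\theta=\gamma-[\gamma]$, formula \eqref{constant} reads
$$\mu_\gamma=\frac{2\theta\,\Gamma(-\theta)}{4^\theta\,\Gamma(\theta)}\cdot\frac{(-1)^{[\gamma]}}{2^{[\gamma]}\,\theta(\theta+1)\cdots(\gamma-1)},$$
where the product $\theta(\theta+1)\cdots(\gamma-1)$ is $1$ if $\gamma<1$. In the arXiv version of \cite{RS} the first fraction is inverted and the sign $(-1)^{[\gamma]}$ is missing. As a check, let $L$ be the identity and $\gamma=3/2$. Then $u=(1+\tau)e^{-\tau}f$ and $N_{3/2}u=e^{-\tau}f$. Thus $\mu_{3/2}=1$, as in \eqref{constant}, while the printed formula gives $-1$.
\end{rem}

\begin{rem}
The last part of the proof works for any $\gamma>0$, integer or not, and any integer $k>\gamma$. For $f\in\Dom(L^\gamma)$ it gives
$$\lim_{\tau\to0^+}\tau^{2(k-\gamma)}(\tau^{-1}\partial_\tau)^ku=\frac{(-2)^k\,\Gamma(k-\gamma)}{4^\gamma\,\Gamma(\gamma)}L^\gamma f.$$
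The hypothesis on $f$ is also necessary. Indeed, \eqref{key} holds for all $f\in L^2(\Omega)$, so by \eqref{scalar} and monotone convergence,
$$\lim_{r\to0^+}\|r^{k-\gamma}U^{(k)}(r)\|^2=\Gamma(k-\gamma)^2\int_{[0,\infty)}\lambda^{2\gamma}\,dE_{f,f}(\lambda),$$
which is finite exactly when $f\in\Dom(L^\gamma)$. For earlier descriptions of the domain by such limits see \cite{BS,MS}, and for boundary operators at integer orders see \cite{GS}.
\end{rem}

\section{Pointwise limit for the fractional Laplacian on $\Toron$}\label{sec:torus}

For $h\in L^2(\Toron)$, the heat semigroup is given by
\begin{equation}\label{heat}
e^{t\Delta}h(x)=\frac{1}{(4\pi t)^{n/2}}\int_{\Real^n}e^{-\frac{|y|^2}{4t}}h(x-y)\,dy,
\end{equation}
since both sides define contractions of $L^2(\Toron)$ that agree on the trigonometric system.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
We saw that $u$ is smooth in $\tau>0$ with values in $\Dom((-\Delta)^j)=H^{2j}(\Toron)$ for all $j$. By the Sobolev embedding, $u\in C^\infty(\Toron\times(0,\infty))$. Insert \eqref{heat} in \eqref{Poisson} and integrate first in $t$, with $s=(|y|^2+\tau^2)/(4t)$. This gives, for almost every $x$,
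$$P_\tau^ah(x)=\int_{\Real^n}p_\tau(y)h(x-y)\,dy,\qquad p_\tau(y)=\frac{\Gamma(\frac n2+a)}{\pi^{n/2}\Gamma(a)}\,\frac{\tau^{2a}}{(|y|^2+\tau^2)^{\frac n2+a}}.$$
The integral is continuous in $x$, because the periodization of $p_\tau$ is continuous. Hence \eqref{conjugate} gives \eqref{pointwise} at every point.

By \eqref{average}, $P_\tau^a1=1$, so $p_\tau$ has integral one. Also, for $\delta>0$, the periodization of $|y|^{-n-2a}\chi_{\{|y|\geq\delta\}}$ is bounded. Splitting the integral at $|y|=\delta$ we find, for any constant $c$,
$$\big|\mu_\gamma^{-1}N_\gamma u(x,\tau)-c\big|\leq\sup_{|y|<\delta}|h(x-y)-c|+C_{n,a,\delta}\,\tau^{2a}\|h-c\|_{L^1(\Toron)}.$$
If $h$ is continuous at $x$, take $c=h(x)$ and let first $\tau$ and then $\delta$ tend to zero. If $h=0$ in $\mathcal{O}$ and $x$ ranges over a compact set $K\subset\mathcal{O}$, take $c=0$ and $\delta$ so small that the $\delta$-neighborhood of $K$ lies in $\mathcal{O}$.
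\end{proof}

\end{document}
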